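\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}

\title{A tensor product construction for lattice sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
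Write $\Delta_d^L$ for the largest density of a lattice sphere packing in
$\R^d$. We give a short, self-contained proof of the theorem of
Gargava--Gr\"obner--Simkin that
\[
\Delta_d^L\gg d^2\log\log d\,2^{-d}
\]
in all large dimensions. A tensor product of explicit lattices, one for each
small prime, takes the place of their glued cyclotomic orders. A maximum
principle on a polytope takes the place of Klartag's stochastic process.
\end{abstract}

\section{Introduction}

Write $\Delta_d^L$ for the largest density of a lattice packing of congruent
balls in $\R^d$. The strongest lower bound known to hold in all large
dimensions is due to Gargava, Gr\"obner and Simkin~\cite{GGS}. We prove their
bound by a much shorter argument. It uses only linear algebra, calculus,
elementary probability and the irreducibility of the cyclotomic polynomials.

\subsection{Previous results}

Our proof builds on ideas from the following four works.

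\begin{enumerate}
\item
Venkatesh~\cite{Ven} averaged over lattices on which a cyclic group of order
$M$ acts freely away from the origin. The symmetry is worth a factor
$M/\varphi(M)$, where $\varphi$ is Euler's function. This gave
$\Delta_d^L\gg d\log\log d\,2^{-d}$ for infinitely many $d$.

\item
Klartag~\cite{Kla} proved $\Delta_d^L\gg d^22^{-d}$ for all $d$. He runs a
Brownian motion on ellipsoids, constrained to keep on the boundary each lattice
point that it meets. Aubrun~\cite{Aub} gives an exposition, and
Rezvyakova~\cite{Rez} obtains an explicit constant.

\item
Abuya, Gargava and Zhao~\cite{AGZ} ran this process on ellipsoids with cyclic
symmetry. They reached $d^2\log\log d\,2^{-d}$ in a sparse set of dimensions,
each divisible by the relevant $\varphi(M)$.

\item
Gargava, Gr\"obner and Simkin~\cite{GGS} removed the restriction on $d$. They
allow the group to fix a subspace, whose dimension can be adjusted at will. The
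action then has several cyclotomic components and is no longer free. They glue
and rescale the components so that vectors with small orbits are unlikely to be
short.
\end{enumerate}

\subsection{Main theorem}

The following statement is \cite[Theorem~1.1]{GGS}. Our contribution is the
proof.

\begin{theorem}\label{thm:main}
For some absolute constant $c>0$, the inequality
\[
\Delta_d^L\ge c\,d^2\log\log d\,2^{-d}
\]
holds for all sufficiently large integers $d$.
\end{theorem}

\subsection{Proof strategy}

We keep the plan of \cite{GGS}. The aim is an isometry $\tau$ of $\R^d$ of order
$M$, and a random $\tau$-invariant lattice whose short vectors all have orbits
of size $M$. If the invariant quadratic forms have $q$ degrees of freedom, we
obtain density $\gg Mq\,2^{-d}$. We therefore want $q\gg d^2/\varphi(M)$. The
plan has three steps, and we carry out each one differently.

In Section~\ref{sec:framework} the random lattice is defined by one random
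linear form modulo a large prime. This avoids arithmetic quotients and Siegel's
formula over number fields. Finite averages of this kind are
classical~\cite{Rog,Loe}, and versions with symmetry appear in
\cite{GZ,Mou,GS}.

In Section~\ref{sec:construction} we build the glued lattice. In the orders used
in \cite{GGS}, each cyclotomic component occurs at most once. Deciding which
ones to keep leads there to resultant graphs, cut estimates on divisor cubes,
auxiliary primes and a partition of the primes into blocks. We keep every
component and let the \emph{multiplicities} vary. The primes can then be
introduced one at a time, and the only estimate needed is an inequality in two
variables.

In Section~\ref{sec:ellipsoid} we find a large ellipsoid with no nonzero lattice
point. For traceless perturbations $H$ of the unit ball, the logarithm of the
volume ratio is nearly $\|H\|_{\HS}^2/4$. So it suffices to find a point of
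large norm in a polytope, which we do by maximizing an explicit function. No
stochastic calculus is involved. The loss in this step is the expected number of
lattice points in a Gaussian ellipsoid, and its average over lattices is bounded
by the expected volume of that ellipsoid. This replaces the radial and angular
estimates of \cite{AGZ,GGS} by one Gaussian integral.

\subsection{An example with one prime}

This example explains the choice of multiplicities. It is not used in the
proofs. Let $\Gamma$ be a lattice of rank $N$ and covolume one, with an isometry
of prime order $p$ whose fixed space is a line. Let $\alpha_0$ and $\alpha_1$ be
the covolumes of its intersections with that line and with the orthogonal
hyperplane. Randomize $\Gamma^r$, keeping the symmetry, and take a ball of volume
one. Up to powers of $rN$, the expected numbers of nonzero lattice points of the
ball in the two components are at most
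\[
\bigl(\sqrt N/\alpha_0\bigr)^r
\qquad\text{and}\qquad
\bigl(\sqrt e/\alpha_1\bigr)^r .
\]
Rescaling the two components can make both small as soon as
$(\alpha_0\alpha_1)^2>eN$.

For $\Z^p$ with the cyclic shift we have $\alpha_0\alpha_1=p=N$, which leaves a
lot of room. Adding copies of the root lattice $\{x\in\Z^p:\sum x_i=0\}$, and
renormalizing the covolume, increases $N$ without changing $\alpha_0\alpha_1$.
We may continue until $N$ is about $p^2/5$. The fixed line then takes up a
fraction $O(p^{-2})$ of the dimension instead of $1/p$. Since $\sum p^{-2}$
converges, a tensor product of such lattices has a constant fraction of its
dimension in the component where the group acts freely.

\section{The gluing framework and finite averaging}\label{sec:framework}

We state the condition that a glued lattice has to satisfy, and deduce from it a
theorem of Minkowski--Hlawka type in every large dimension. Throughout, $v_s$ is
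the volume of the unit ball of $\R^s$, and $B_\rho$ is the closed ball of radius
$\rho$ about the origin. Covolumes are measured in the span of the lattice, and
the zero lattice has covolume one. Riemann integrable functions are understood
to be bounded and compactly supported.

\subsection{Cyclic actions and supports}

An \emph{$M$-cyclic lattice} is a full lattice $L$ in a Euclidean space $V$,
together with a linear isometry $\tau$ such that $\tau L=L$ and $\tau^M=\Id$.
With $\Phi_n$ the $n$-th cyclotomic polynomial, there is an orthogonal
decomposition into \emph{components}
\[
V=\bigoplus_{n\mid M}V_n,\qquad V_n=\ker\Phi_n(\tau).
\]
In a basis of $L$ the matrix of $\tau$ is integral. Hence $V_n$ is spanned by
lattice vectors, and $\dim V_n=r_n\varphi(n)$ for an integer $r_n$, the
\emph{multiplicity} of $V_n$. For a set $S$ of divisors of $M$, put
\[
V_S=\bigoplus_{n\in S}V_n,\qquad L_S=L\cap V_S .
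\]
We call $S$ \emph{full} if it contains all divisors of $M$, and \emph{proper} if
it is neither full nor empty. The \emph{support} of $x\in V$ is the set of $n$
such that $x$ has nonzero projection to $V_n$. A vector of full support has an
orbit of size $M$, since $\tau^j-\Id$ is invertible on $V_M$ for $0<j<M$.

\begin{definition}
Let $A$ be an $M$-cyclic lattice of rank $C$ and covolume one. The \emph{excess}
of $S$ is
\[
\ex_A(S)=2\log\covol(A_S)-c_S\log\frac{C}{c_S},
\qquad c_S=\rank A_S,
\]
where the last term is zero if $c_S=0$. We call $A$ \emph{well glued} if all its
multiplicities are positive and $\ex_A(S)\ge1/5$ for every proper $S$.
\end{definition}

Up to a factor $-2$, the excess is the support exponent of \cite{GGS}. It
vanishes when $S$ is empty or full. A well glued lattice has rank
$C\ge\sum_{n\mid M}\varphi(n)=M$.

\subsection{Averaging over vectors with a given support}

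\begin{lemma}\label{lem:mean}
Let $L\subset V$ be an $M$-cyclic lattice all of whose multiplicities exceed
$M$. There are random $\tau$-invariant full lattices $\Lambda_\ell\subset V$,
indexed by the primes $\ell$, such that $\covol(\Lambda_\ell)\le\covol(L)$ and
\[
\limsup_{\ell\to\infty}\ \E\sum_{\substack{x\in\Lambda_\ell\\ \supp x=S}}f(x)
\le\frac1{\covol(L_S)}\int_{V_S}f
\]
for every nonempty $S$ and every Riemann integrable $f\ge0$ on $V_S$.
\end{lemma}

\begin{proof}
Let $D$ act on $V_n$ as the scalar $\ell^{-1/r_n}$. Then
\[
\det(D|_{V_S})=\ell^{-m_S},\qquad m_S=\sum_{n\in S}\varphi(n),
\]
and in particular $\det D=\ell^{-M}$. Choose a homomorphism
$\chi\colon L\to\Z/\ell\Z$ uniformly at random, and set
\[
L^\chi=\{x\in L:\chi(\tau^jx)=0\text{ for }0\le j<M\},
\qquad \Lambda_\ell=DL^\chi .
\]
The sublattice $L^\chi$ is $\tau$-invariant and has index at most $\ell^M$.
Thus $\Lambda_\ell$ is $\tau$-invariant and has covolume at most $\covol(L)$.

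Suppose that $x\in L$ has support $S$ and $f(Dx)\ne0$. Then
$\|x\|=O(\ell^{1/(M+1)})$. In this proof, implied constants are independent of
$x$ and $\ell$. Consider the integer matrix whose columns are the coordinates of
$x,\tau x,\dots,\tau^{M-1}x$ in a fixed basis of $L$. A rational polynomial in
$\tau$ annihilates $x$ exactly when it is divisible by $\prod_{n\in S}\Phi_n$,
so this matrix has rank $m_S$. Its minors are $O(\ell^{M/(M+1)})$. For large
$\ell$, no nonzero minor is divisible by $\ell$, and the rank modulo $\ell$ is
also $m_S$. Therefore $\Pr\{x\in L^\chi\}=\ell^{-m_S}$.

Since $D$ preserves supports, the expectation in the lemma is at most
\[
\ell^{-m_S}\sum_{x\in L_S}f(Dx)
=\frac{1}{\covol(L_S)}\cdot\covol(DL_S)\sum_{y\in DL_S}f(y).
\]
The second factor is a Riemann sum for $\int_{V_S}f$. Its mesh tends to zero
because $\|D\|_{\op}\to0$.
\end{proof}

\subsection{Excluding proper supports in dimension
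\texorpdfstring{$d$}{d}}\label{subsec:dimension}

Let $d$ be sufficiently large, and let $A$ be a well glued $M$-cyclic lattice of
rank $C\le d^{1/10}$. As in \cite{GGS}, we reach dimension $d$ by adding
coordinates on which $\tau$ acts trivially. Write $d=rC+a$ with $0\le a<C$, and
form the $M$-cyclic lattice
\[
L=\lambda\,(A^r\oplus\Z^a)\subset V=\R^d,\qquad \lambda=(4v_d)^{1/d}.
\]
It has covolume $4v_d$, and its multiplicities are at least $r>M$. Put
\[
\eps=d^{-1/3}.
\]

\begin{proposition}\label{prop:lattice}
Let $f\ge0$ be Riemann integrable on $\R^d$, with $\int f\le v_d$. There is a
$\tau$-invariant full lattice $\Lambda\subset\R^d$ of covolume at most $4v_d$
such that every point of
\[
X=(\Lambda\cap B_{1+\eps})\setminus\{0\}
\]
has full support and norm greater than one, and $\sum_{x\in X}f(x)<1$.
\end{proposition}

\begin{proof}
Let $S$ be proper, $c_S=\rank A_S$ and $s=\dim V_S$. Then
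\[
\covol(L_S)=\lambda^s\covol(A_S)^r,\qquad
rc_S\le s\le rc_S+C,\qquad
\frac ds\le\Bigl(1+\frac1r\Bigr)\frac C{c_S}.
\]
Stirling's formula gives $\log v_k=\frac k2\log\frac{2\pi e}{k}+O(\log d)$ for
$1\le k\le d$. Consequently
\[
\log\frac{v_s}{\lambda^s}
=\frac s2\log\frac ds+O(\log d)
\le\frac{rc_S}2\log\frac C{c_S}+O(C\log d).
\]
As $r\ge d^{9/10}-1$ and $\eps d=d^{2/3}$, it follows that
\[
\log\frac{(1+\eps)^sv_s}{\covol(L_S)}
\le-\frac r2\ex_A(S)+\eps d+O(C\log d)\le-\frac r{20}.
\]

Now fix $d$ and apply Lemma~\ref{lem:mean}. Let $Y_\ell$ be the number of points
of proper support in $\Lambda_\ell\cap B_{1+\eps}$. Let $Y'_\ell$ be the sum of
$f+\mathbf 1_{B_1}$ over the points of full support in $\Lambda_\ell$. There are
at most $2^M\le2^C$ supports, so
\[
\limsup_{\ell\to\infty}\E(Y_\ell+Y'_\ell)
\le2^Ce^{-r/20}+\frac{2v_d}{4v_d}<1.
\]
Hence some realization of some $\Lambda_\ell$ has $Y_\ell+Y'_\ell<1$. That
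lattice has all the required properties.
\end{proof}

\section{Constructing well glued lattices}\label{sec:construction}

The goal of this section is the following theorem. We define one lattice for
each prime, and then show that tensoring with it preserves the property of being
well glued.

\begin{theorem}\label{thm:glued}
Let $M$ be squarefree and coprime to $6$. There is a well glued $M$-cyclic
lattice of rank $C\le M^2$ whose component $V_M$ has dimension at least
$\kappa C$. Here $\kappa>0$ is an absolute constant.
\end{theorem}

\subsection{The block attached to a prime}

For a prime $p\ge5$, put
\[
k=\lfloor p/5\rfloor,\qquad N=N_p=1+k(p-1).
\]
Then $5\le N\le p^2/5$ and $N\gg p^2$. Let $R=\{x\in\Z^p:\sum x_i=0\}$, and
consider the lattice
\[
\Gamma=\Z^p\oplus R^{k-1}
\]
of rank $N$. Let $\sigma$ shift the coordinates cyclically in each summand. Its
fixed space is the line $U_0$ spanned by the vector $(1,\dots,1)$ of the first
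summand. On $U_1=U_0^\perp$ we have $\Phi_p(\sigma)=0$.

Put $\Gamma_j=\Gamma\cap U_j$ and $\alpha_j=\covol(\Gamma_j)$. A vector of
$\Gamma$ lies in $\Gamma_0\oplus\Gamma_1$ exactly when the sum of its first $p$
coordinates is divisible by $p$. So this sublattice has index $p$. We rescale
$U_0$ and $U_1$ separately, keeping the same notation, so that
\[
\alpha_0=\frac p2,\qquad\alpha_1=2,\qquad
\covol(\Gamma)=\frac{\alpha_0\alpha_1}{p}=1.
\]
The map $\sigma$ is still an isometry. Both $\log(5/4)$ and $\log4-1$ exceed
$1/5$, and therefore
\begin{equation}\label{eq:alpha}
2\log\alpha_0\ge\log N+\frac15,\qquad 2\log\alpha_1\ge1+\frac15 .
\end{equation}

\subsection{Preserving the excess under tensor products}

Products and entropy are also used in \cite[Section~3.3]{GGS}. In our setting,
the following bound for the entropy of a function on two points is enough.

\begin{lemma}\label{lem:two-point}
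For $x,y\ge0$, put $z=(x+(N-1)y)/N$ and
\[
J(x,y)=x\log x+(N-1)y\log y-Nz\log z ,
\]
with $0\log0=0$. Then $J(x,y)\le(x-y)\log N$ if $x\ge y$, and $J(x,y)\le y-x$ if
$y\ge x$.
\end{lemma}

\begin{proof}
For $x,y>0$, concavity of the logarithm gives
\[
(\partial_x+\partial_y)J=\log x+(N-1)\log y-N\log z\le0.
\]
Subtracting $\min(x,y)$ from both variables therefore cannot decrease $J$. It
remains to note that $J(x,0)=x\log N$ and $J(0,y)=(N-1)y\log\frac N{N-1}\le y$.
\end{proof}

We use three elementary facts about lattices $\Lambda$ and $\Lambda'$. Here $W$
and $W'$ are subspaces spanned by vectors of $\Lambda$ and $\Lambda'$,
respectively, and $\pi$ is the orthogonal projection onto $W^\perp$:
\begin{align}
\covol(\Lambda)&=\covol(\Lambda\cap W)\covol(\pi\Lambda),\label{eq:project}\\
(\Lambda\otimes\Lambda')\cap(W\otimes W')
&=(\Lambda\cap W)\otimes(\Lambda'\cap W'),\label{eq:intersect}\\
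\covol(\Lambda\otimes\Lambda')
&=\covol(\Lambda)^{\rank\Lambda'}\covol(\Lambda')^{\rank\Lambda}.
\label{eq:tensor}
\end{align}
The first two follow by extending bases of $\Lambda\cap W$ and $\Lambda'\cap W'$
to bases of $\Lambda$ and $\Lambda'$. The third is the formula for the
determinant of a Kronecker product.

\begin{lemma}\label{lem:step}
Let $A\subset V$ be a well glued $M$-cyclic lattice of rank $C$, and let $p\ge5$
be a prime not dividing $M$. Then $A'=A\otimes\Gamma$, with the isometry
$\tau\otimes\sigma$, is a well glued $pM$-cyclic lattice. Its components are
\[
V'_n=V_n\otimes U_0,\qquad V'_{pn}=V_n\otimes U_1\qquad(n\mid M).
\]
\end{lemma}

\begin{proof}
For $n\mid M$, a primitive $n$-th root of unity times a primitive $p$-th root of
unity is a primitive $pn$-th root of unity. This identifies the components and
shows that they are nonzero. By \eqref{eq:tensor}, $A'$ has covolume one.

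Write a set of divisors of $pM$ as $S=S_0\cup pS_1$, where $S_0$ and $S_1$ are
sets of divisors of $M$, and put $c_j=\rank A_{S_j}$. Then $A'_S$ is a lattice of
rank $c_0+(N-1)c_1$ spanning
\[
(V_{S_0}\otimes U_0)\oplus(V_{S_1}\otimes U_1).
\]
Choose $\{i,j\}=\{0,1\}$ with $c_j\ge c_i$, and let $\pi$ be the orthogonal
projection onto $U_i$. By \eqref{eq:project}, $\covol(\pi\Gamma)=1/\alpha_j$. By
\eqref{eq:intersect}, the intersection of $A'_S$ with $V_{S_j}\otimes U_j$ is
$A_{S_j}\otimes\Gamma_j$. The projection of $A'_S$ to the other summand is given
by $\Id\otimes\pi$, so its image is a sublattice of finite index in
\[
(A\otimes\pi\Gamma)\cap(V_{S_i}\otimes U_i)=A_{S_i}\otimes\pi\Gamma .
\]
Now \eqref{eq:project} and \eqref{eq:tensor} give
\[
\covol(A'_S)\ge
\covol(A_{S_0})\,\covol(A_{S_1})^{N-1}\,\alpha_j^{\,c_j-c_i}.
\]
Since $A'$ has rank $NC$, taking logarithms yields
\begin{align*}
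\ex_{A'}(S)
&\ge\ex_A(S_0)+(N-1)\ex_A(S_1)+2(c_j-c_i)\log\alpha_j-J(c_0,c_1)\\
&\ge\ex_A(S_0)+(N-1)\ex_A(S_1)+\tfrac15|c_0-c_1|,
\end{align*}
where the second line uses Lemma~\ref{lem:two-point} and \eqref{eq:alpha}. All
three terms in that line are nonnegative.

Suppose that $S$ is proper. If $c_0\ne c_1$, the last term is at least $1/5$. If
$c_0=c_1$, their common value is neither $0$ nor $C$, since otherwise $S$ would
be empty or full. Then $S_0$ is proper, and the first term is at least $1/5$.
\end{proof}

\subsection{Products of blocks}

\begin{proof}[Proof of Theorem~\ref{thm:glued}]
The $1$-cyclic lattice $\Z$ is well glued, as there are no proper sets to check.
Apply Lemma~\ref{lem:step} once for each prime factor of $M$. The resulting
lattice satisfies
\[
C=\prod_{p\mid M}N_p\le M^2,\qquad
\frac{\dim V_M}{C}=\prod_{p\mid M}\Bigl(1-\frac1{N_p}\Bigr)
\ge\prod_{p\ge5}\Bigl(1-\frac1{N_p}\Bigr)=:\kappa .
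\]
The infinite product is positive because $N_p\ge5$ and $N_p\gg p^2$.
\end{proof}

\section{The ellipsoid argument}\label{sec:ellipsoid}

We return to the setting of Section~\ref{subsec:dimension} and assume that
$M\ge3$. Thus $\tau$ acts on $\R^d$, and $V_M$ now denotes a component of
$\R^d$. We deform the unit ball into a large invariant ellipsoid that avoids the
nonzero points of a lattice from Proposition~\ref{prop:lattice}.

\subsection{Invariant quadratic forms}

Let $\mathcal Q$ be the space of symmetric operators on $\R^d$ that have trace
zero and commute with $\tau$. Give it the Hilbert--Schmidt inner product, and put
$q=\dim\mathcal Q$. The component $V_M$ is an orthogonal sum of $\varphi(M)/2$
copies of $\mathbb C^{r_M}$, and $\tau$ acts on each by a complex scalar.
Hermitian matrices on these copies commute with $\tau$, so
\begin{equation}\label{eq:q}
q\ge\frac{\varphi(M)}2r_M^2-1=\frac{(\dim V_M)^2}{2\varphi(M)}-1 .
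\end{equation}
Since $r_M\ge r$, we have in particular $d^{9/5}\ll q\le d^2$.

Each $H\in\mathcal Q$ defines a $\tau$-invariant set
\[
E_H=\{x\in\R^d:\|x\|^2-\langle Hx,x\rangle<1\}.
\]
Suppose that $\|H\|_{\op}\le\eps$. Then $E_H$ is an ellipsoid of volume
$v_d\det(\Id-H)^{-1/2}$. It lies in $B_{1+\eps}$, because
$(1-\eps)(1+\eps)^2\ge1$. Each eigenvalue $\mu$ of $H$ satisfies
$|\log(1-\mu)+\mu+\mu^2/2|\le\eps\mu^2/2$, and the eigenvalues sum to zero. Hence
\begin{equation}\label{eq:volume}
\frac{1-\eps}4\|H\|_{\HS}^2
\le\log\frac{\vol(E_H)}{v_d}
\le\frac{1+\eps}4\|H\|_{\HS}^2
\qquad\text{if }\|H\|_{\op}\le\eps .
\end{equation}

Finitely many linear constraints suffice to ensure $\|H\|_{\op}\le\eps$, by the
usual net argument. Let $\mathcal U$ be a maximal $1/4$-separated subset of the
unit sphere. Comparing volumes gives $|\mathcal U|\le9^d$. Every unit vector $x$
is within $1/4$ of some $u\in\mathcal U$, and then
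$|\langle Hx,x\rangle-\langle Hu,u\rangle|\le\|H\|_{\op}/2$. Therefore the
constraints
\begin{equation}\label{eq:net}
\pm\langle Hu,u\rangle\le\eps/2\qquad(u\in\mathcal U)
\end{equation}
imply $\|H\|_{\op}\le\eps$.

\subsection{A maximum principle for polytopes}

The next lemma says that a polytope contains a point of large norm if a Gaussian
vector violates few of its constraints. It is modelled on the analysis of a
random walk that sticks to faces, due to Lovett--Meka~\cite{LM} and
Klartag~\cite{Kla}; see also \cite[Section~3]{Aub}. The factor $2$ corresponds
to Klartag's use of the reflection principle. Our proof adapts the classical
maximum principle for the heat equation.

\begin{lemma}\label{lem:polytope}
Let $P=\{h\in\R^q:\langle w_i,h\rangle\le b_i\text{ for }1\le i\le m\}$ be
bounded and contain the origin, and let $G$ be a standard Gaussian vector in
$\R^q$. For every $T>0$,
\[
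\max_{h\in P}\|h\|^2\ge
qT-2\sum_{i=1}^m\int_0^T\Pr\{\langle w_i,\sqrt t\,G\rangle>b_i\}\,dt .
\]
\end{lemma}

\begin{proof}
Constraints with $w_i=0$ are never violated. We discard them and normalize the
others so that $\|w_i\|=1$. Let $Z$ be a standard normal variable, and put
\[
\psi(s,t)=\E\bigl[\max(s+\sqrt t\,Z,0)^2\bigr].
\]
This function is continuous for $t\ge0$, and $\psi(s,0)=0$ for $s\le0$. For
$t>0$ it is a smooth solution of the heat equation, with
\[
\partial_t\psi=\tfrac12\partial_s^2\psi=\Pr\{s+\sqrt t\,Z>0\}.
\]
Define
\[
\Psi(h,t)=\|h\|^2+qt-2\sum_i\psi\bigl(\langle w_i,h\rangle-b_i,\,t\bigr).
\]
Then $\Psi(h,0)=\|h\|^2$ on $P$, and $\Psi(0,T)$ is the right-hand side of the
claimed inequality.

Fix $\eta>0$, and let $(h,t)$ maximize $\Psi(h,t)-\eta t$ on $P\times[0,T]$.
Suppose that $t>0$, and put $p_i=\Pr\{\langle w_i,h\rangle+\sqrt t\,Z>b_i\}$.
The derivative in $t$ is nonnegative at the maximum, so
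\begin{equation}\label{eq:time}
q-2\sum_ip_i\ge\eta .
\end{equation}
Let $I$ be the set of $i$ with $\langle w_i,h\rangle=b_i$. For these indices
$p_i=1/2$. Let $F$ be the orthogonal complement of $\{w_i:i\in I\}$, and let
$\pi_F$ be the orthogonal projection onto $F$. Small displacements of $h$ along
$F$ stay in $P$, so the Laplacian of $\Psi$ along $F$ is nonpositive at $(h,t)$.
Half of this Laplacian equals
\[
\dim F-2\sum_{i\notin I}p_i\|\pi_Fw_i\|^2
\ \ge\ q-|I|-2\sum_{i\notin I}p_i
\ =\ q-2\sum_ip_i ,
\]
which is positive by \eqref{eq:time}. This contradiction shows that $t=0$. Thus
$\Psi(0,T)-\eta T\le\|h\|^2$ for some $h\in P$. Now let $\eta\to0$.
\end{proof}

\subsection{Bounding the expected number of violated constraints}

Let $G$ be a standard Gaussian vector in $\mathcal Q$, and set
\[
T=\frac4q\log(Mq).
\]
Then $qT\ll\log d$ and $T\ll d^{-9/5}\log d$.

For a unit vector $u$, the functional $H\mapsto\langle Hu,u\rangle$ has norm at
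most one on $\mathcal Q$. So $\langle Gu,u\rangle$ is a centered Gaussian of
variance at most one. For $0<t\le T$, the expected number of constraints
\eqref{eq:net} violated by $\sqrt t\,G$ is therefore at most
\begin{equation}\label{eq:net-mean}
2\cdot9^d\exp\Bigl(-\frac{\eps^2}{8T}\Bigr)\le2^{-d},
\end{equation}
since $\eps^2/T\gg d^{17/15}/\log d$.

A lattice point $x$ imposes the constraint $x\notin E_H$. Its cost in
Lemma~\ref{lem:polytope} is measured by the function
\[
f(x)=\mathbf 1_{B_{1+\eps}}(x)\int_0^T\Pr\{x\in E_{\sqrt t\,G}\}\,dt .
\]

\begin{lemma}\label{lem:cost}
The function $f$ is $\tau$-invariant and Riemann integrable, and
$\int f\le12Mv_d$.
\end{lemma}

\begin{proof}
Invariance is inherited from the sets $E_H$. If $\|x\|\ne1$, then
$\sqrt t\,\langle Gx,x\rangle\ne\|x\|^2-1$ almost surely. By dominated
convergence, $f$ is continuous off the spheres of radii $1$ and $1+\eps$. It is
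also bounded and compactly supported, hence Riemann integrable.

Let $0<t\le T$. By \eqref{eq:net-mean}, the event $\|\sqrt t\,G\|_{\op}>\eps$ has
probability at most $2^{-d}$. On this event we use $\vol(B_{1+\eps})\le2^dv_d$,
and off it we use \eqref{eq:volume}. This gives
\begin{align*}
\frac{\E\vol(E_{\sqrt t\,G}\cap B_{1+\eps})}{v_d}
&\le1+\E\exp\Bigl(\frac{(1+\eps)t}4\|G\|_{\HS}^2\Bigr)\\
&=1+\Bigl(1-\frac{(1+\eps)t}2\Bigr)^{-q/2}\le3e^{qt/4},
\end{align*}
because $\eps qT$ and $qT^2$ tend to zero. By Fubini's theorem,
\[
\int f\le3v_d\int_0^Te^{qt/4}\,dt\le\frac{12v_d}q\,e^{qT/4}=12Mv_d .\qedhere
\]
\end{proof}

\subsection{The general packing bound}

\begin{proposition}\label{prop:packing}
Let $d$ be sufficiently large, and let $A$ be a well glued $M$-cyclic lattice of
rank at most $d^{1/10}$, with $M\ge3$. Then, with $q$ as above,
\[
\Delta_d^L\ge\frac{Mq}{4e^7}\,2^{-d}.
\]
\end{proposition}

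\begin{proof}
Apply Proposition~\ref{prop:lattice} to $f/(12M)$, and let $\Lambda$ and $X$ be
as in its conclusion. The finite set $X$ is a union of orbits of size $M$. Let
$X'$ contain one point from each orbit. Then $\sum_{x\in X'}f(x)<12$.

Let $P\subset\mathcal Q$ be the polytope defined by \eqref{eq:net} together with
\[
\langle Hx,x\rangle\le\|x\|^2-1\qquad(x\in X').
\]
It is bounded by \eqref{eq:net}, and it contains $0$ because $\|x\|>1$ on $X$.
By Lemma~\ref{lem:polytope} and \eqref{eq:net-mean}, some $H\in P$ satisfies
\[
\|H\|_{\HS}^2\ge qT-2\sum_{x\in X'}f(x)-2T\,2^{-d}\ge qT-25 .
\]
Since $\|H\|_{\op}\le\eps$ and $\eps qT\to0$, the estimate \eqref{eq:volume}
gives
\[
\log\frac{\vol(E_H)}{v_d}\ge\frac{1-\eps}4(qT-25)\ge\log(Mq)-7 .
\]

The ellipsoid $E_H$ misses $X'$, so by invariance it misses $X$. As it lies in
$B_{1+\eps}$, it contains no nonzero point of $\Lambda$. The translates of
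$\frac12E_H$ by $\Lambda$ are therefore disjoint, and their density is
\[
\frac{\vol(E_H)}{2^d\covol(\Lambda)}\ge\frac{Mq}{4e^7}\,2^{-d}.
\]
Applying $(\Id-H)^{1/2}$ turns them into a lattice packing of balls with the same
density.
\end{proof}

\subsection{Proof of the main theorem}

Put $y=\sqrt{\log d}$ and $M=\prod_{5\le p\le y}p$. For large $d$ we have $M\ge5$
and $M^2\le y^{2y}\le d^{1/10}$. Moreover,
\[
\frac M{\varphi(M)}=\frac13\prod_{p\le y}\Bigl(1-\frac1p\Bigr)^{-1}
\ge\frac13\sum_{n\le y}\frac1n\ge\frac16\log\log d .
\]
Take the lattice $A$ of Theorem~\ref{thm:glued}. The component $V_M$ of $\R^d$
has dimension at least $\kappa rC\ge\kappa d/2$, so \eqref{eq:q} gives
$q\gg d^2/\varphi(M)$. By Proposition~\ref{prop:packing},
\[
\Delta_d^L\gg\frac M{\varphi(M)}\,d^2\,2^{-d}\gg d^2\log\log d\,2^{-d},
\]
with absolute implied constants. This is Theorem~\ref{thm:main}.\qed

\end{document}
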